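# An $\mathcal N=2$ Supersymmetric Membrane Flow to the Cubic Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that eleven-dimensional supergravity has a smooth $\mathcal N=2$ supersymmetric solution describing the flow of the M2-brane theory under a cubic superpotential. It approaches $AdS_4\times S^7$ in the ultra-violet. In the infra-red it approaches the warped $AdS_4$ solution found numerically by Gabella, Martelli, Passias and Sparks and by Halmagyi, Pilch and Warner, whose existence and uniqueness we also prove. No consistent truncation is known to contain this flow, so we work directly in eleven dimensions. We reduce the supersymmetry conditions to two coupled elliptic equations, solve them by a barrier argument, and find the infra-red limit from a maximum principle.

## 1. Introduction

The $\mathcal N=8$ theory on a stack of M2-branes has four chiral superfields of dimension $\frac12$. A superpotential that is a power of one of them is relevant if that power is two or three. The quadratic case is well understood. Corrado, Pilch and Warner [1] lifted the corresponding flow of four-dimensional gauged supergravity [2] to M-theory, and observed that the $\mathbb{CP}^2$ in their solution can be replaced by other Einstein–Kähler surfaces. Nemeschansky and Warner [3] later placed this flow in a family governed by a single non-linear equation.

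Much less is known about the cubic case. Field theory predicts a second infra-red fixed point [4], and a candidate dual was found in [5,6] by integrating ordinary differential equations numerically. Its graviton spectrum was computed in [7], and recent work still describes the solution as known numerically [8]. The authors of [6] asked whether it is the end-point of a holographic flow. The difficulty is that the deformation involves higher Kaluza–Klein modes that lie in no known consistent truncation [7], so one must solve partial differential equations in eleven dimensions. To our knowledge this has not been done, even numerically.

Our purpose is to prove the following result.

**Theorem.** *Eleven-dimensional supergravity has a smooth solution on $\mathbb R^{1,2}\times(\mathbb C^4\setminus\{0\})$, with Poincaré and $SU(3)\times U(1)$ invariance and at least four supersymmetries, such that:*

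*(a) At infinity it approaches $AdS_4\times S^7$, and a probe M2-brane sees the potential of the superpotential $W=z^3/3$, where $z$ is one coordinate of $\mathbb C^4$.*

*(b) At the origin it approaches a smooth warped $AdS_4\times S^7$ background, which is the unique solution of the boundary-value problem for the cubic fixed point in [5,6].*

"Approaches" means that, after pulling back by the appropriate scalings, the fields converge with all their derivatives on compact sets.

In section 2 we reduce the supergravity equations to a pair of elliptic equations. The form of the Ansatz, with its dielectric angle and ten-dimensional almost complex structure, comes from [3,6]. The new element is a second independent function, which the cubic flow requires. Section 3 specializes to $W=z^3/3$ and identifies the scale-invariant solutions. In section 4 we construct the flow and examine it with brane probes, and in section 5 we determine its infra-red limit. Section 6 contains some final comments.

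## 2. The geometry of the $\mathcal N=2$ flows

### 2.1 The Ansatz

Take a Sasaki–Einstein five-manifold with metric $ds_B^2+\eta^2$ and

$$d\eta=2j,\qquad d\Theta=3i\eta\wedge\Theta,\qquad j\wedge\Theta=0,\qquad \Theta\wedge\bar\Theta=4\,\mathrm{vol}_B .$$

The remaining internal coordinates are a radius $u$ and a complex variable $W=W_1+iW_2$. On the $W$-plane we write $d_2=\partial+\bar\partial$, $\epsilon_2=dW_1\wedge dW_2$ and $\star dW=-i\,dW$. Let $\Delta_8=\partial_u^2+7u^{-1}\partial_u$. The solution is determined by two functions $y_\pm(u,W,\bar W)$ satisfying

$$\Delta_W y_\pm-\frac{|\nabla_W y_\pm|^2}{t}+t\,\Delta_8y_\pm=0,\qquad t\equiv y_++y_- .\tag{2.1}$$

Define

$$q_\pm=\frac{\partial_u(u^6y_\pm)}{3u^5},\qquad\text{so that}\qquad \partial_uq_\pm=\tfrac13u\,\Delta_8y_\pm ,\tag{2.2}$$

and assume that $t$ and $q_\pm$ are positive. Set

$$D=\tfrac12(q_++q_-),\qquad c=\cos\beta=\frac{q_+-q_-}{q_++q_-},\qquad s=\sin\beta,\qquad Z=\frac1{Ds^2},\qquad a=\frac Dt ,$$

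$$\mathcal A=-\frac{\star d_2(y_+-y_-)}{6t},\qquad \hat\eta=\eta+\mathcal A,\qquad p=a\frac{du}u+i\hat\eta,\qquad \varpi=u^3\sqrt t .$$

The metric and three-form potential are

$$ds_{11}^2=Z^{2/3}dx_\mu dx^\mu+Z^{-1/3}ds_8^2,\qquad ds_8^2=D|dW|^2+a\,du^2+\frac{u^2}a\hat\eta^2+u^2ds_B^2,\tag{2.3}$$

$$A^{(3)}=-Zc\,dx^0\wedge dx^1\wedge dx^2+\mathrm{Re}\Big[\varpi\Big((1-c)\,p+\frac{2\bar\partial y_-}{3t}\Big)\wedge\Theta\Big].\tag{2.4}$$

We now show that this is an $\mathcal N=2$ supersymmetric solution.

### 2.2 The supersymmetry conditions

We use the results and conventions of Gauntlett and Pakis [9]. A Killing spinor with timelike vector bilinear $\mathsf K$ defines an $SU(5)$ structure, and its bilinears obey

$$d\mathsf K=\tfrac23i_\Omega F+\tfrac13i_\Sigma{*_{11}}F,\qquad d\Omega=i_{\mathsf K}F,\qquad d\Sigma=i_{\mathsf K}{*_{11}}F-\Omega\wedge F .$$

These equations impose one condition on the structure, which relates the Lee form of the $(5,0)$-form to the norm of $\mathsf K$. They fix $F$ up to a primitive $(2,2)$-form, which drops out of the Killing spinor equation. Conversely, every configuration of this form has a Killing spinor (section 4 of [9]).

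Take $\mathsf K=\partial_0$. Let $(J,\chi)$ be an $SU(5)$ structure for the spatial metric, with Hodge star $*$, and let $\Lambda$ denote contraction with $J$. Then $\Omega=Z^{1/3}J$ and $\Sigma=Z^{1/3}\mathrm{Re}\,\chi+\frac12dx^0\wedge\Omega^2$. The second equation says that $F=dx^0\wedge d\Omega+G$ with $G$ spatial. The third equation and the $dx^0$ components of the first become

$$d(Z^{1/3}\mathrm{Re}\,\chi)=Z^{1/3}{*G}-\Omega\wedge G,\tag{2.5}$$

$$\mathrm{Re}\,\chi\wedge G=*\big(2\,d\log Z-2Z^{-1/3}\Lambda\,d\Omega\big).\tag{2.6}$$

These two equations suffice. The kernel of $G\mapsto *G-J\wedge G$ consists of the primitive $(2,2)$-forms and the forms of type $(4,0)+(0,4)$, and (2.6) fixes the latter. The image has no $(5,1)$ part, so (2.5) also contains the condition on the Lee form.

Introduce the frames $e^{1,2}=Z^{1/3}dx^{1,2}$ and $e^3+ie^4=Z^{-1/6}\sqrt D\,dW$, and the forms

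$$I_1=e^{12}+e^{34},\qquad I_2+iI_3=(e^1+ie^2)\wedge(e^3+ie^4),\qquad J_6=u\,du\wedge\hat\eta+u^2j,\qquad P=\varpi\,p\wedge\Theta .$$

Our structure is

$$J=cI_1+sI_2+Z^{-1/3}J_6,\qquad \chi=(cI_2-sI_1+iI_3)\wedge sP .$$

It gives

$$\Omega=Zc\,dx^{12}+dx^1\wedge dW_1-dx^2\wedge dW_2+\omega_8,\qquad \omega_8=J_6+cD\,\epsilon_2 .$$

For $G$ internal, the $dx^1$, $dx^2$, $dx^{12}$ and purely internal components of (2.5) are

$$dW_1\wedge\big(G+d(c\,\mathrm{Re}P)\big)=dW_2\wedge d\,\mathrm{Im}P,\qquad dW_2\wedge\big(G+d(c\,\mathrm{Re}P)\big)=-dW_1\wedge d\,\mathrm{Im}P,\tag{2.7}$$

$$d(D^{-1}\mathrm{Re}P)=Z(c-*_8)G,\qquad \epsilon_2\wedge d(Z^{-1}\mathrm{Re}P)=\omega_8\wedge G .\tag{2.8}$$

### 2.3 Solving the conditions

Equation (2.1) can be written

$$\nabla_W\cdot(t^{-1}\nabla_Wy_\pm)+t^{-2}\nabla_Wy_+\cdot\nabla_Wy_-+3u^{-1}\partial_uq_\pm=0 .$$

Let $\mu=(\partial y_++\bar\partial y_-)/3t=d_2t/6t-i\mathcal A$, and denote $u$-derivatives by a subscript. The difference and the sum of the two equations give

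$$d_2\mathcal A=u^{-1}(cD)_u\,\epsilon_2,\qquad d_2{\star\mu}+3\mu\wedge\star\mu=-u^{-1}D_u\,\epsilon_2 .\tag{2.9}$$

Differentiating $\varpi^2\mu$ with respect to $u$ and using (2.2), we also find

$$m\equiv6\mu+\frac ua\mu_u=d_2\log D+i\star(c\,d_2\log D+d_2c).\tag{2.10}$$

The first equation in (2.9) says that $d\omega_8=0$. Hence $dx^0\wedge d\Omega$ is the field strength of the first term in (2.4).

Define $\mathcal D$ by $d(\alpha\wedge\Theta)=\mathcal D\alpha\wedge\Theta$. Then $\mathcal D^2=0$ and $\mathcal D\varpi=3\varpi(p+\mu)$. The internal flux of (2.4) is therefore $G=\mathrm{Re}(\mathcal F\wedge\Theta)$, where

$$\mathcal F=-\mathcal D\big(\varpi(cp+i{\star\mu})\big),\qquad\text{and}\qquad \mathcal D(\varpi p)=-\mathcal D(\varpi\mu).$$

Since $\mu+i{\star\mu}$ is proportional to $dW$ and $\mu-i{\star\mu}$ to $d\bar W$,

$$dW\wedge\big(\mathcal F+\mathcal D(c\varpi p)+\mathcal D(\varpi p)\big)=0=d\bar W\wedge\big(\mathcal F+\mathcal D(c\varpi p)-\mathcal D(\varpi p)\big).$$

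These imply (2.7).

Next, let $\zeta=s^2d\log D-c\,dc$, with components $\zeta_u\,du$ and $\zeta_W$ along $u$ and the $W$-plane. Using (2.9), (2.10) and $du=u(p+\bar p)/2a$, we obtain

$$\varpi^{-1}\mathcal D(\varpi p)=\frac iu(cD)_u\,\epsilon_2-\frac12\,p\wedge m-\frac u{2a}\,\bar p\wedge\mu_u ,$$

$$\varpi^{-1}\mathcal F=-ic_u\,du\wedge\hat\eta+\frac{iD}u\zeta_u\,\epsilon_2+\frac12\,p\wedge(d_2c-i{\star\zeta_W})+\frac u{2a}\,\bar p\wedge(c-i\star)\mu_u .\tag{2.11}$$

The form $\Theta$ is self-dual on $B$. So $*_8$ acts on its coefficient by exchanging $u\,du\wedge\hat\eta$ with $D\epsilon_2$, and by $p\wedge\alpha\mapsto ip\wedge\star\alpha$ and $\bar p\wedge\alpha\mapsto-i\bar p\wedge\star\alpha$ for one-forms $\alpha$ on the plane. The coefficients of $\Theta$ on both sides of the first equation in (2.8) are then

$$-\frac\varpi D\Big[i(\log D)_u\,du\wedge\hat\eta-\frac iu(cD)_u\,\epsilon_2+p\wedge\big(\tfrac12m-d_2\log D\big)+\frac u{2a}\bar p\wedge\mu_u\Big].$$

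In the second equation both coefficients are $i\varpi(s^2D)_u\,\epsilon_2\wedge du\wedge\hat\eta$. This proves (2.5).

To check (2.6), note that (2.11) gives $\mathrm{Re}P\wedge G=2D\,{*_8\zeta}$. It also gives $\mathrm{Im}P\wedge G=2D\,{*_8}({\star d_2c})$, up to a term containing $\epsilon_2$, which does not contribute. With subscripts $3,4$ denoting frame components, the two sides of (2.6) are the Hodge duals of

$$-2\zeta-\frac2s\big[(c\zeta-dc)_3\,e^2+(c\zeta-dc)_4\,e^1\big]$$

and

$$s^2d\log\frac ZD+\frac{2s}Z\big[d(Zc)_3\,e^2+d(Zc)_4\,e^1\big].$$

They agree, because $Z=1/(Ds^2)$ implies $s^2d\log(Z/D)=-2\zeta$ and $s^2d(Zc)=-Z(c\zeta-dc)$.

We thus have a Killing spinor. It is translation invariant, as are its bilinears. By Lorentz invariance, the translation-invariant Killing spinors form a space $\mathbb R^2\otimes V$. If $V$ were one-dimensional, every such spinor would have null $\mathsf K$. So there are at least four supersymmetries.

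### 2.4 The equations of motion

The Bianchi identity holds by construction. The exterior derivative of the equation for $\Sigma$ shows that $\mathcal E=d{*_{11}}F+\frac12F\wedge F$ has no $dx^0$ component. By Poincaré invariance, $*_{11}\mathcal E$ is then a multiple of $dx^{012}$.

If this multiple were non-zero, the time component of the integrability condition (2.28) of [9] would make the Killing spinor an eigenvector of $\Gamma^{012}$. That requires $|J_{12}|=1$, whereas $|c|<1$. Hence $\mathcal E=0$. Since $\mathsf K$ is timelike, the Einstein equations follow (section 2.3 of [9]).

## 3. The cubic superpotential and its fixed point

### 3.1 The flow equations

From now on $W=z^3/3$ with $z=\rho e^{i\phi}$, and $y_\pm$ depend only on $u$ and $\rho$. A prime denotes $\rho\,\partial_\rho$. Equation (2.1) becomes

$$\mathcal N_t(y_\pm)\equiv y_\pm''-\frac{y_\pm'^2}t+\rho^6t\,\Delta_8y_\pm=0 .\tag{3.1}$$

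We regard $u$ as the radius of an auxiliary $\mathbb R^8$, with gradient $\nabla$, so that our functions live on $\mathbb R^2\times\mathbb R^8=\mathbb R^{10}$. We call $z=0$ the axis. Define

$$\tau=\rho^4t,\qquad k_\pm=-\frac{y_\pm'}t,\qquad K=k_++k_-,\qquad\Phi_\pm=-\rho^6\Delta_8y_\pm,\qquad M=\frac{\rho^6t}{u^2}.$$

Then (3.1) reads

$$k_\pm'=k_+k_--\Phi_\pm .\tag{3.2}$$

We call a solution *regular* if:

- $\tau$ is smooth and positive on $\mathbb R^{10}\setminus\{0\}$;
- $y_-$ is smooth for $\rho>0$, and $h\equiv y_-+3u^{-6}\log\rho$ is smooth for $u>0$;
- $q_-$ and $\rho^4q_+$ are positive, including on the axis.

The logarithm carries the M2-brane charge, whose normalization is a choice of units. With $n\equiv-y_-'=3u^{-6}-h'$, we have

$$k_-=\rho^4n/\tau,\qquad k_+=4-\tau'/\tau-k_- .\tag{3.3}$$

So $k_\pm$ are smooth, and $k_+=4$, $k_-=0$ on the axis. The functions $q_-$ and $\rho^4q_+$ are also smooth, since $u^{-6}$ drops out of (2.2).

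A regular solution gives a smooth background on $\mathbb R^{1,2}\times(\mathbb C^4\setminus\{0\})$. To see this, let $(\tilde\eta,\tilde\Theta)$ be the standard structure on $S^5$, and take $\eta=\tilde\eta-\frac23d\phi$ and $\Theta=e^{-2i\phi}\tilde\Theta$. Locally this is a shift of the Hopf angle. Then

$$\hat\eta=\tilde\eta+\tfrac16(k_+-k_--4)\,d\phi,\qquad D|dW|^2=\rho^4D\,|dz|^2,$$

and the internal part of (2.4) is

$$\mathrm{Re}\Big[u^3\sqrt\tau\Big(\frac{q_-}{\rho^4D}\,\bar z^2p-\frac n{3\tau}\,\bar z\,d\bar z\Big)\wedge\tilde\Theta\Big].\tag{3.4}$$

All of these are smooth at $z=0$, and $Z=\frac12(q_+^{-1}+q_-^{-1})$ is smooth and positive.

At $u=0$ the function $(a-1)/u^2$ is smooth. So are the forms $u\,du$, $u^2\tilde\eta$, $u^3\tilde\Theta$ and $u^3(du/u+i\tilde\eta)\wedge\tilde\Theta$ on $\mathbb C^3$. The background is therefore smooth there too. The Killing spinors are parallel for a smooth connection, so they extend across both loci, which have codimension at least two.

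### 3.2 The fixed point

Equation (3.1) and regularity are preserved by

$$y_\pm^\lambda(u,\rho)=\lambda^6y_\pm(\lambda u,\lambda^{4/3}\rho).\tag{3.5}$$

In eleven dimensions this is the pull-back by $(x^\mu,u,z)\mapsto(\lambda^{-2}x^\mu,\lambda u,\lambda^{4/3}z)$.

Suppose that a regular solution is invariant under (3.5). Then $q_\pm=\frac49k_\pm t$. With $S^2=(1+\frac{16}9M)^{-1}$, the equations become

$$k_\pm'/k_\pm=K-S^2k_\pm-\tfrac92(1-S^2),\qquad M'/M=6-K .$$

It follows that $(k_+-k_-)'=(1-S^2)(K-\frac92)(k_+-k_-)$. Since $K-\frac92=O(u^2)$ at $u=0$, the difference $k_+-k_-$ is positive everywhere. Define

$$H=\frac K{k_+-k_-}=\frac1c,\qquad Y=\frac3{k_+-k_-},\qquad x=S^2Y .$$

Then $x'=-\frac32x(1-S^2)$, and

$$x\frac{dY}{dx}=2H-3Y,\qquad\frac{dH}{dx}=\frac{1-H^2}{Y(Y-x)} .\tag{3.6}$$

The axis is at $x=Y=\frac34$, $H=1$. The locus $u=0$ is at $x=0$, where $H>1$ and $Y$ are finite.

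The same equations show that $Zc\,x^3/u^6$ is constant. We may therefore put $Zc=e^{3r}$ and $u^2=6L^2x\,e^r$ with $L$ constant, and (2.3) becomes

$$ds^2_{11}=H^{2/3}\Big[e^{2r}dx_\mu dx^\mu+L^2\Big(dr^2+\frac{dx^2}{x(Y-x)}+\frac94(1-S^2)\,d\phi^2\Big)\Big]+\frac{6L^2x}{H^{1/3}}\Big[ds_B^2+\frac{3Y}{2H}\hat\eta^2\Big].$$

The internal potential has no $dr$ component and is independent of $r$. This is the warped $AdS_4$ background of [6]. Equations (3.6) are their (27), with $x$ the square of their radial variable, and $x=\frac34$ is the end-point of their new solution. The variables $(f,r,\alpha)$ of [5] are given by $f=6x$, $r^2=(H^2-1)(1-S^2)$ and $\alpha^{-2}=(H^2-1)S^2$.

*There is at most one such solution.* With $H=\coth\vartheta$, equations (3.6) are equivalent to

$$Y(x)=\frac2{x^3}\int_0^x\tilde x^2\coth\vartheta\,d\tilde x,\qquad\vartheta(x)=\vartheta(0)+\int_0^x\frac{d\tilde x}{Y(Y-\tilde x)} .$$

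By Gronwall's inequality, $\vartheta(0)$ determines the solution. Suppose that two solutions have $\vartheta_1(0)<\vartheta_2(0)$. As long as $\vartheta_1<\vartheta_2$ we have $Y_1>Y_2$, and so $\vartheta_2-\vartheta_1$ increases. Hence $Y_1(\frac34)>Y_2(\frac34)$, and the two cannot both equal $\frac34$.

Finally, $H$ and $Y$ determine $y_\pm$ up to a rescaling of $\rho$, which is fixed by the condition $u^6n=3$ on the axis. The existence of the fixed point will follow from section 5.

## 4. Constructing the flow

We freeze $t$ in (3.1), solve the two resulting scalar equations, and look for a fixed point of the map $t\mapsto y_++y_-$. This needs upper and lower barriers that are valid for a whole range of $t$.

### 4.1 Upper barriers

Let

$$b=\rho^{3/2},\qquad R^2=u^2+\rho^2,\qquad Q=u^6+u^2b^2+b^3,\qquad v=(u^2+b)^{-1/3},\qquad\sigma=\frac b{u^2+b},$$

and define

$$y_{UV}=3\int_\rho^\infty\frac{d\rho}{\rho R^6},\qquad y_{IR}=3\int_\rho^\infty\frac{d\rho}{\rho\,Q},\qquad\bar y_+=\rho^{-4}(1+Cv),\qquad\bar t=\bar y_++y_{IR}.$$

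The ratio $\rho^4y_{IR}/v$ depends only on $\sigma$, and is $O(\sigma^{8/3}\log\sigma)$ at small $\sigma$. So $\rho^4y_{IR}\le C_0\sigma v$ for some constant $C_0$. We take $C=84C_0+1$.

First, $\Delta_8y_{UV}=-18R^{-8}$ and $y_{UV}''=18\rho^2R^{-8}$. Hence $\mathcal N_t(y_{UV})\le0$ whenever $t\ge\rho^{-4}$.

Second,

$$\Delta_8y_{IR}=-\frac{4(6u^4+2b^2)}{Q^2},\qquad y_{IR}''=\frac{3b^2(3u^2+\frac92b)}{Q^2}.$$

By the inequality of arithmetic and geometric means, the two negative terms in $\mathcal N_t(y_{IR})$ have total size at least $12b^2Q^{-2}\sqrt{6u^4+2b^2}$. The Cauchy–Schwarz inequality gives $3u^2+\frac92b\le4\sqrt{6u^4+2b^2}$. Hence $\mathcal N_t(y_{IR})\le0$ for every $t>0$.

Third, put $f=1+Cv$. Then

$$v'=-\tfrac12\sigma v,\qquad v''=\sigma(\sigma-\tfrac34)v,\qquad\rho^2\Delta_8v\le-3\sigma^{4/3}.$$

With $\alpha=(4f-f')^2\in[16f^2,21f^2]$ and $B=3C\sigma^{4/3}$, we have

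$$\rho^4\mathcal N_t(\bar y_+)\le f''-\frac{f'^2}f+\frac\alpha f-\Big(\frac\alpha\tau+B\tau\Big).$$

Let $\bar\tau=\rho^4\bar t$, so that $f\le\bar\tau\le f+C_0\sigma v\le2f$. For $0<\tau\le\bar\tau$, the last bracket is at least $\alpha/\bar\tau+\min(\alpha/\bar\tau,B\bar\tau)$. Therefore

$$\rho^4\mathcal N_t(\bar y_+)\le\sigma v\big[C(\sigma-\tfrac34)+21C_0\big]-\min(8f,Bf).$$

For $\sigma\le\frac12$ the square bracket is negative. For $\sigma\ge\frac12$ the first term is at most $f/2$, while $B\ge1$. Hence $\mathcal N_t(\bar y_+)\le0$ whenever $t\le\bar t$.

All three barriers are superharmonic on $\mathbb R^8$.

### 4.2 Lower barriers

The function $\rho^{-4}$ satisfies $\mathcal N_t(\rho^{-4})\ge0$ for $t\ge\rho^{-4}$. We need a second barrier to control the infra-red. For small $\delta>0$, put

$$\rho_*(u)=\frac{\delta\,u^{4/3}}{(1+u^2)^{1/6}},\qquad\xi=\frac\rho{\rho_*},\qquad\gamma=u\,\partial_u\log\rho_* .$$

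Then $1\le\gamma\le\frac43$ and $-\frac16\le u\,\partial_u\gamma\le0$. Define

$$(\kappa_+,\kappa_-)=\big(4-\xi^2,\ 4\xi^4e^{1-\xi^2}\big)\quad(\xi\le1),\qquad(\kappa_+,\kappa_-)=(3,4)\quad(\xi\ge1).$$

Let $T_0(\xi)$ solve $T_0'=-(\kappa_++\kappa_-)T_0$, normalized so that $\kappa_-T_0\to3$ as $\xi\to0$. Set

$$\underline y_\pm=u^{-6}\int_\xi^\infty\kappa_\pm T_0\,\frac{d\xi}\xi,\qquad\underline t=\underline y_++\underline y_-=u^{-6}T_0 .$$

These functions are $C^{1,1}$ for $\rho>0$, including at $u=0$. With $\omega_\pm=\kappa_++\kappa_--\kappa_\pm'/\kappa_\pm$, a direct computation gives

$$\frac{u^6\mathcal N_t(\underline y_\pm)}{\kappa_\pm T_0}=\omega_\pm-\kappa_\pm\frac{\underline t}t+M\big(\gamma^2\omega_\pm-6\gamma+u\,\partial_u\gamma\big).$$

Suppose that $\underline t\le t\le\bar t$. For $\xi>1$ we have $\omega_\pm=7$, and the right-hand side is positive. For $\xi<1$ we have $\omega_\pm-\kappa_\pm\ge\frac12\xi^2$, while the last term is at least $-9M\ge-9\delta^2(1+C+C_0)\xi^2$. So $\mathcal N_t(\underline y_\pm)\ge0$ if $\delta$ is small. The same computation shows that, for $0<\ell\le1$, the functions $\ell\underline y_\pm$ are subsolutions whenever $\ell\underline t\le t\le\bar t$.

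The barriers are ordered if $\delta$ is small. Indeed, $\kappa_-T_0\le3e^{-\xi^2/2}$ for $\xi\le1$, and it falls as $\xi^{-7}$ afterwards. Thus $\kappa_-T_0\le3(1+\delta^2\xi^2)^{-3}$. Both $R^6/u^6$ and $Q/u^6$ are at most $(1+\delta^2\xi^2)^3$, so integration gives $\underline y_-\le\min(y_{UV},y_{IR})$.

Similarly, $T_0\le\text{const}\cdot\min(\xi^{-4},\xi^{-7})$ gives $\rho^4\underline y_+\le\text{const}\cdot\delta^4v$, and hence $\underline y_+\le\bar y_+$. We now fix $\delta$.

### 4.3 Existence

Consider the slab $\varepsilon\le\rho\le1/\varepsilon$, with $u$ ranging over $\mathbb R^8$, and put $\ell=2^{-\varepsilon}$. We impose the boundary values

$$y_+=\bar y_+,\qquad y_-=\big(y_{UV}^{-1/\varepsilon}+y_{IR}^{-1/\varepsilon}\big)^{-\varepsilon}.$$

The second lies between $\ell\min(y_{UV},y_{IR})$ and $\min(y_{UV},y_{IR})$. It is superharmonic on $\mathbb R^8$, being a concave increasing function of superharmonic functions.

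Let $t$ be radial, uniformly Hölder continuous and superharmonic on $\mathbb R^8$, with

$$\max(\rho^{-4},\ell\underline t)\le t\le\bar t .\tag{4.1}$$

The equation $\mathcal N_t(y)=0$ is then uniformly elliptic on the slab. It is quadratic in the gradient, and constants solve it. We use three standard facts about such equations [10–12]:

- The Dirichlet problem has a solution bounded in $C^{2,\alpha}$, obtained by exhausting the slab.
- The comparison principle holds for bounded sub- and supersolutions with bounded gradient, so this solution is unique.
- The solution obeys a Hölder estimate that depends only on the ellipticity bounds and the boundary data.

Comparison with the barriers gives

$$\max(\rho^{-4},\ell\underline y_+)\le y_+\le\bar y_+,\qquad\ell\underline y_-\le y_-\le\min(y_{UV},y_{IR}).\tag{4.2}$$

So $y_++y_-$ again satisfies (4.1).

Superharmonicity is also preserved. Suppose first that $t$ is smooth with bounded derivatives, and let $w=\Delta_8y$ and $k=-y'/t$. Applying $\Delta_8$ to $\mathcal N_t(y)=0$ gives

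$$w''+2kw'+\rho^6\big(t\,\Delta_8w+2\nabla t\cdot\nabla w+w\,\Delta_8t\big)=2t|\nabla k|^2-k^2\Delta_8t .\tag{4.3}$$

Since $\Delta_8t\le0$, the right-hand side is non-negative and the coefficient of $w$ is non-positive. As $w$ is bounded, and $w\le0$ on the boundary, the maximum principle gives $w\le0$. The general case follows by extending $t$ constantly in $\rho$ beyond the slab, mollifying, and passing to the limit.

Now restrict $t$ further by the uniform Hölder bound, with a constant large enough to admit $\bar t$. These functions form a non-empty convex set that is compact under locally uniform convergence. The map $t\mapsto y_++y_-$ sends this set to itself, and it is continuous by the $C^{2,\alpha}$ bounds and uniqueness. The Schauder–Tychonoff theorem gives a fixed point.

Interior estimates allow us to take $\varepsilon\to0$ along a subsequence. We obtain a smooth solution of (3.1) on $\rho>0$, which satisfies (4.2) with $\ell=1$ and has $\Phi_\pm\ge0$.

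### 4.4 Regularity

The barriers give, for some constant $C_1$,

$$\max(1,v/C_1)\le\tau\le1+2Cv,\qquad\big|u^6y_-+3\log(\rho/\rho_*)\big|\le C_1\quad\text{for }\rho\le\rho_* .\tag{4.4}$$

Only the lower bound $\tau\ge v/C_1$ near the origin needs comment. For $\xi\le1$ it follows from $t\ge\underline t$. It extends to smaller $u$ because a smooth radial superharmonic function is non-increasing in $u$.

Near a point of the axis with $u>0$, the functions $\rho^4y_+$ and $h$ are thus bounded, and $\tau$ is bounded above and below. Rescale a ball of radius $\rho/2$, centered at distance $\rho$ from the axis, to unit size. There $\rho^4y_+$ and $h$ each satisfy a uniformly elliptic equation with quadratic gradient growth. The Hölder estimate, followed by the Schauder estimates, shows that $h'$ and $\tau'$ are bounded. By (3.3), $n$ and $k_+$ are bounded too.

Since $\Delta_8u^{-6}=0$, equations (3.1) and (3.2) give

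$$\Delta_z\log\tau+\Delta_8\tau=-\frac{2\rho^2n\,k_+}\tau,\qquad\Delta_zh+\tau\,\Delta_8h=\frac{\rho^2n^2}\tau ,\tag{4.5}$$

where $\Delta_z$ is the Laplacian of the $z$-plane. Both right-hand sides are bounded.

The first equation is in divergence form, and the axis has zero capacity. The equation therefore holds weakly across the axis, and the De Giorgi and Schauder estimates give $\tau\in C^{1,\alpha}$. The second equation can then also be put in divergence form, and $h\in C^{1,\alpha}$ for the same reason. The right-hand sides of (4.5) are smooth functions of the coordinates, $\tau$, and the first derivatives of $\tau$ and $h$. Iterating the Schauder estimates shows that $\tau$ and $h$ are smooth. All these estimates depend only on local bounds of the kind given in (4.2) and (4.4).

It remains to check positivity. By (2.2), $q_\pm$ is non-increasing in $u$. If it were non-positive somewhere, $u^6y_\pm$ would be bounded above as $u\to\infty$. But $u^6\underline y_\pm\to\infty$. On the axis the same argument applies to $u^6h$ and $u^6\tau$, which diverge by (4.4). The solution is therefore regular.

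### 4.5 The ultra-violet limit and brane probes

Consider $\tau(\lambda u,\lambda\rho)$ and $\lambda^6y_-(\lambda u,\lambda\rho)$ as $\lambda\to\infty$. The estimates of section 4.4 hold uniformly for these functions, and the right-hand sides of (4.5) acquire a factor $\lambda^{-2}$.

By (4.4), $\tau\to1$. Any limit of the rescaled $y_-$ differs from $y_{UV}$ by a harmonic function on $\mathbb R^{10}\setminus\{0\}$, and this function is bounded by a multiple of $R^{-6}$. The Green function is $R^{-8}$, so the singularity is removable and the difference vanishes. Hence

$$R^6q_-\to1,\qquad\rho^4q_+\to2,\qquad Z\sim\tfrac12R^6 ,$$

and $ds_8^2$ tends to the flat metric on $\mathbb C^4$. The limit is $AdS_4\times S^7$.

The internal potential (3.4) behaves as $R^{-6}\,\mathrm{Re}\big[u^3(\bar z^2p-\bar z\,d\bar z)\wedge\tilde\Theta\big]$, which scales as $1/R$. The $AdS_4$ scale factor is $R^2$, so this is the fall-off of a source for an operator of dimension $\frac52$. That is the dimension of the Yukawa coupling generated by a cubic superpotential [7].

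A probe M2-brane parallel to the $x^\mu$ directions sees the potential

$$Z(1-\cos\beta)=\frac1{q_+}\ \sim\ \frac12|z|^4=\frac12\Big|\frac{dW}{dz}\Big|^2 .$$

Along the whole flow this potential vanishes exactly at $z=0$. This proves part (a) of the theorem.

## 5. The infra-red limit

Let $\mathcal S$ be the set of limits of the rescaled solutions (3.5) as $\lambda\to0$. The bounds (4.2) and (4.4) are uniform under this rescaling. So, by section 4.4, $\mathcal S$ is non-empty and compact under smooth convergence on compact subsets of $\mathbb R^{10}\setminus\{0\}$. It is also invariant under (3.5).

Every member of $\mathcal S$ has $\Phi_\pm\ge0$ and $v/C_1\le\tau\le2Cv$. It is regular, because the positivity argument applies with the limiting barriers. Its functions $y_\pm$ are positive, convex in $\log\rho$ by (3.1), and tend to zero as $\rho\to\infty$. Hence $k_\pm>0$ off the axis.

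Any smooth scale-invariant quantity attains its supremum and infimum over all members of $\mathcal S$ and all points, so the maximum principle applies to it. We use this to show that every member is scale invariant.

### 5.1 Two inequalities

Let $\mathcal Lf=f''+\rho^6(t\,\Delta_8f+2\nabla t\cdot\nabla f)$. The operator $\rho^{-2}\mathcal L$ is smooth and elliptic on $\mathbb R^{10}\setminus\{0\}$. Applying $\Delta_8$ to $y_\pm'=-tk_\pm$ and using (3.2), we find

$$\mathcal Lk_\pm+(k_\pm-k_\mp-6)\,k_\pm'+2k_+k_-(3-k_\pm)=0 .\tag{5.1}$$

Since $k_+=4$ on the axis, a maximum above $4$ or a minimum below $3$ would lie off the axis. There it would contradict (5.1). Thus

$$3\le k_+\le4 .\tag{5.2}$$

Next let $\mathcal M=\mathcal L+(2k_+-12)\rho\,\partial_\rho$. Equations (4.3), (5.1) and (3.2) give

$$\mathcal M\Phi_+\le-(36-12k_+)\Phi_+-(k_+^2-\Phi_+)(\Phi_++\Phi_-),\tag{5.3}$$

$$\mathcal Mk_-=k_+k_-(3k_++k_--12)-(3k_+-k_--6)\Phi_- .\tag{5.4}$$

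For the smooth non-negative function $\varphi=\Phi_+/\rho^2$, inequality (5.3) implies

$$\mathcal L\varphi+2(k_+-4)\varphi'+\big[(k_+-4)^2-\Phi_+-\Phi_-\big]\varphi\le0 .$$

The coefficients remain smooth after division by $\rho^2$. By the strong maximum principle, $\varphi$ is either positive everywhere or identically zero. In the second case $y_+$ would be independent of $u$, contradicting $0<\rho^4y_+\le2Cv$. So $\varphi>0$, including on the axis.

Since $k_-=O(\rho^4)$, the ratio $\Phi_+/k_-$ diverges at the axis, uniformly on $\mathcal S$. It therefore attains its infimum $\nu>0$ off the axis. At that point $\Phi_+-\nu k_-$ has a zero minimum, and (5.3) and (5.4) give

$$0\le\mathcal M(\Phi_+-\nu k_-)\le-\nu k_-\big[4(k_+-3)^2+(k_+-\nu)k_-\big]-\Phi_-\big[k_+^2-3\nu(k_+-2)\big].$$

If $\nu\le\frac83$, the first bracket is positive and the second is at least $(k_+-4)^2$. This is a contradiction, and so

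$$\Phi_+>\tfrac83k_-\quad\text{off the axis}.\tag{5.5}$$

### 5.2 Scale invariance

Write $U_\pm=u^6y_\pm$ and $T=u^6t$, and let a dot denote $u\,\partial_u$. The failure of scale invariance is measured by the smooth functions

$$\theta_\pm=-\frac{\dot U_\pm}{U_\pm'}-\frac43=\frac{3q_\pm}{k_\pm t}-\frac43\ >\ -\frac43 .$$

Equation (3.1) reads $U''-U'^2/T+M(\ddot U-6\dot U)=0$, where $M'/M=6-K$ and $\dot M/M=\dot T/T-8$. Differentiate it with respect to $\log\rho$ and $\log u$, and substitute $\dot U=-(\theta+\frac43)U'$. The result is

$$k_\pm\,\mathcal L_\pm\theta_\pm=k_\mp(k_\pm^2-\Phi_\pm)(\theta_\pm-\theta_\mp)+6\Phi_\pm\theta_\pm ,\tag{5.6}$$

where

$$\mathcal L_\pm\theta=\theta''-\frac{2\Phi_\pm}{k_\pm}\theta'+\rho^6t\big(\Delta_8\theta+2\nabla\log(k_\pm t)\cdot\nabla\theta\big).$$

The operators $\rho^{-2}\mathcal L_\pm$ are smooth and elliptic on $\mathbb R^{10}\setminus\{0\}$, since $\Phi_+=O(\rho^2)$, $\Phi_-=O(\rho^6)$ and $k_-t=n>0$.

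We need one more inequality. As $t$ is non-increasing in $u$,

$$k_+(\tfrac43+\theta_+)+k_-(\tfrac43+\theta_-)=\dot T/T\le6 .$$

Together with $k_+\ge3$, this gives

$$k_-(\tfrac43+\theta_-)\le2-3\theta_+ .\tag{5.7}$$

Let $X_\pm$ be the maximum of $|\theta_\pm|$ over $\mathcal S$. The lower equation in (5.6) has right-hand side

$$k_+k_-^2(\theta_--\theta_+)+\Phi_-\big[(6-k_+)\theta_-+k_+\theta_+\big].$$

Suppose that $X_->2X_+$. Near a point where $|\theta_-|=X_-$, this expression has the sign of $\theta_-$ by (5.2), and it is non-zero off the axis. That contradicts the strong maximum principle. Hence $X_-\le2X_+$.

Now suppose that $X\equiv X_+>0$, and take a point where $\theta_+=\varsigma X$ with $\varsigma=\pm1$. There $\varsigma\rho^{-2}\mathcal L_+\theta_+\le0$. Put $E=\varsigma(\theta_+-\theta_-)$, so that $-X\le E\le3X$. The upper equation in (5.6) becomes

$$\varsigma k_+\mathcal L_+\theta_+=k_-k_+^2E+\Phi_+(6X-k_-E).\tag{5.8}$$

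If the point is on the axis, the right-hand side divided by $\rho^2$ equals $6\varphi X>0$. If it is off the axis, there are three cases.

- If $E\le0$, the right-hand side is at least $(6\Phi_+-16k_-)X$, which is positive by (5.5).
- If $E>0$ and $\varsigma=1$, then $2-3X>0$ by (5.7), and $\frac43+\theta_-\ge\frac23(2-3X)$. So (5.7) gives $k_-\le\frac32$, and hence $k_-E\le\frac92X$.
- If $E>0$ and $\varsigma=-1$, then $X<\frac43$, and (5.7) gives
$$k_-E\le\frac{(2+3X)E}{\frac43-X+E}\le\frac{(2+3X)\,3X}{\frac43+2X}=\frac92X .$$

In every case (5.8) is positive, which is a contradiction. Therefore $X_+=X_-=0$, and every member of $\mathcal S$ is scale invariant.

By section 3.2 there is at most one regular scale-invariant solution. Since $\mathcal S$ is not empty, this solution exists, and $y_\pm^\lambda$ converges to it as $\lambda\to0$. This proves part (b) of the theorem.

## 6. Final comments

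We have shown that the cubic fixed point of [5,6] exists, and that a smooth supersymmetric flow connects it to $AdS_4\times S^7$. This answers the question raised in [6].

Our equations also show why this flow is harder than the quadratic one. For $W=z^2/2$, impose $\rho\,\partial_\rho y_+=-2t$ and put $e^g=\rho^2t$. The sum of the two equations (2.1) then becomes

$$\rho^3\partial_\rho(\rho^{-3}\partial_\rho g)+\Delta_8e^g=0 ,$$

which is the master equation of [3]. The cubic analogue of this constraint is $k_+\equiv4$, and (5.1) excludes it unless $k_-$ vanishes. Both functions are therefore needed.

Equations (2.1) do not depend on the choice of Sasaki–Einstein manifold. The same $y_\pm$ thus give a cubic flow for M2-branes on $\mathbb C\times CY_3$, for any Calabi–Yau cone with a globally defined holomorphic three-form. As in the conifold solution of [1], these backgrounds retain the singularity of the cone at $u=0$.

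We have not found a closed form for the flow, proved that the flow itself is unique, or computed the rate at which it approaches the fixed point. Since section 2 assumes no symmetry in the $W$-plane, equations (2.1) may also be useful for superpotentials with several critical points.
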